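\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Unbounded solutions of the Swift-Hohenberg equation\\ coupled to a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
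\maketitle

\begin{abstract}
We study the Swift-Hohenberg equation coupled to a diffusive conservation law on the real line, together with its Ginzburg-Landau amplitude system.
First, we prove that all bounded initial data give global solutions if the coupling parameter satisfies $\gamma>-1$.
Second, we prove that for every $\gamma>0$ these solutions need not stay bounded, although the Turing bifurcation is supercritical.
For the amplitude system, unbounded growth occurs for a residual set of initial data vanishing at infinity, and hence for arbitrarily small data.
The same holds for the Swift-Hohenberg system if the bifurcation parameter exceeds one. Close to onset, small solutions can exceed the Ginzburg-Landau scaling by an arbitrarily large factor.
The proof uses slow modulations of unstable periodic equilibria, which obey a forward-backward parabolic system.
We construct solutions of this system which concentrate the conserved quantity through a cascade of scales, and we show that they are shadowed by solutions of the full problem.
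\end{abstract}

\section{Introduction}

Close to a supercritical Turing bifurcation one expects small solutions to remain small.
For classical pattern forming systems on the real line this is a theorem: if the bifurcation parameter is of order $\eps^2$, then solutions of initial size $\cO(\eps)$ exist globally and keep this size, see \cite{CE90,Sch94,MS95}.
The argument has three ingredients.
Small solutions are attracted to Ginzburg-Landau form, they are then approximated by the Ginzburg-Landau equation, and this equation has an absorbing ball.

If the system has a conserved quantity, as B\'enard-Marangoni convection does, then the Ginzburg-Landau equation is coupled to a conservation law \cite{MC00}.
Approximation and attractivity are known in this setting \cite{HSZ11,SZ13,DKSZ16}, and Hilder \cite{Hil20} constructed fronts through which small periodic patterns invade the ground state.
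The third ingredient has been missing, see the discussion in \cite{SZ17}.
The best result we know of is due to Gauss, Logioti, Schneider and Zimmermann \cite{GLSZ24}.
They obtain an absorbing ball for the amplitude system with a fixed spatial period and a fixed mean, and they point out that on the real line the available methods do not even give global existence \cite[Section 2]{GLSZ24}.

In this paper we show that global existence does hold on the real line, but that the expected bound is false for every positive coupling.

\subsection{The problem and main results}

We consider
\begin{equation}\label{eq:sys}
\partial_t u=-P(-i\partial_x)u+\alpha u+uv-u^3,\qquad
\partial_t v=\sigma\partial_x^2(v+\gamma u^2)
\end{equation}
for $x\in\R$, with real $u,v,\alpha,\gamma$ and $\sigma>0$, in the two cases
\[
\text{(SH)}\quad P(\xi)=(1-\xi^2)^2,\qquad\qquad \text{(GL)}\quad P(\xi)=\xi^2 .
\]
We write $d$ for the degree of $P$.
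Case (SH) with $\sigma=1$ is the model of \cite{SZ17,Hil20}.
For $\alpha=\eps^2\alpha_0$ its amplitude system is
\begin{equation}\label{eq:amp}
\partial_TA=4\partial_X^2A+\alpha_0A+AB-(3+\gamma)|A|^2A,\qquad
\partial_TB=\partial_X^2(B+2\gamma|A|^2).
\end{equation}
For real $A$, a rescaling turns \eqref{eq:amp} into case (GL) with $\sigma=1/4$ and coupling $2\gamma/(3+\gamma)$.
Our growth results for (GL) therefore apply to \eqref{eq:amp}.

Let $\cX=W^{1,\infty}(\R)\times L^\infty(\R)$, and let $\cX_0=C_0^1(\R)\times C_0(\R)$ be the closure of the test functions in $\cX$.

\begin{theorem}\label{thm:global}
Let $\gamma>-1$. For all initial data in $\cX$, system \eqref{eq:sys} has a unique global solution.
On each interval $[0,t_0]$ its $\cX$-norm is bounded in terms of $t_0$ and the norm of the data.
The same is true for the complex system
\[
\partial_tu=(1+ic_1)\partial_x^2u+\alpha u+uv-(1+ic_2)|u|^2u,\qquad \partial_tv=\sigma\partial_x^2(v+\gamma|u|^2),\qquad c_1,c_2\in\R .
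\]
\end{theorem}

The condition $\gamma>-1$ is the one under which the periodic problem is treated in \cite{GLSZ24}.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma>0$. Assume $\alpha>0$ in case (GL) and $\alpha>1$ in case (SH).
Then there is a dense $G_\delta$-subset of $\cX_0$ such that all solutions of \eqref{eq:sys} starting in it satisfy
\[
\limsup_{t\to\infty}\ \sup_{x\in\R}v(t,x)=\infty .
\]
\end{theorem}

Adding a constant to $v$ only changes $\alpha$.
Thus, for every $\alpha\in\R$ and every $\gamma>0$, both systems have unbounded solutions with bounded initial data.
For small data close to the Turing bifurcation we obtain the next statement.

\begin{theorem}\label{thm:onset}
Consider case (SH) with $\sigma=1$, $\gamma>0$ and $\alpha=\eps^2\alpha_0$, where $\alpha_0>0$.
For all $\delta,n>0$ there is an $\eps_0>0$ such that for every $\eps\in(0,\eps_0)$ there is a solution with
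\[
\|u(0)\|_{W^{1,\infty}}\le\delta\eps,\qquad \|v(0)\|_{L^\infty}\le\delta\eps^2,\qquad \sup_{t,x}v(t,x)>n\eps^2 .
\]
\end{theorem}

\begin{rem}
The constant states $(0,v_*)$ already rule out an absorbing ball in $\cX$, as noted in \cite{GLSZ24}.
Theorem \ref{thm:main} shows that excluding them does not help.
Periodic boundary conditions do not help either if one asks for estimates which are uniform in the period, see Proposition \ref{prop:amplifier}.
The coupling may be arbitrarily weak, so the results include the positive values of $\gamma$ for which fronts are constructed in \cite{Hil20}.
\end{rem}

We now describe the proof of Theorem \ref{thm:main}.
At the edge of the band of unstable wave numbers there are periodic equilibria of small amplitude.
Let $q$ be their wave number, $\rho$ the mean of $u^2$, and $B$ the mean of $\alpha+v$.
To leading order in $\rho$, slow modulations satisfy
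\begin{equation}\label{eq:heur}
\partial_Tq=\tfrac12\partial_X\big(P'(q)\,\partial_X\log\rho\big),\qquad
\partial_TB=\sigma\partial_X^2(B+\gamma\rho),\qquad P(q)=B-\tfrac{3+\gamma}2\rho .
\end{equation}
The first equation is a fast \emph{backward} diffusion equation for $\rho$.
Where $\log\rho$ is close to a non-constant affine function, $\rho$ is convex, and the second equation raises $B$.
This effect is small and temporary.
However, backward diffusion allows us to produce such a profile again, later and on a much smaller scale, at the point where $B$ has been raised.
The gains add up without bound.

Two difficulties arise.
The modulation equations are ill-posed, and the equilibria have instabilities with growth rate of order one, whereas we have to follow them for diffusive times.
We overcome both by not prescribing the initial data.
Instead, we invert the linearisation in space-time, which is possible as long as the Bloch spectrum meets the imaginary axis only in the neutral long-wave modes.

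The formal modulation theory is classical \cite{CN84}.
It has been justified for stable wave trains in \cite{MS04,DSSS09}, and for an ill-posed Whitham system with analytic data in \cite{DS09}.
We are not aware of a result which covers strongly unstable patterns on the diffusive time scale, as Theorem \ref{thm:shadow} below does.
The curvature in Lemma \ref{lem:a} is the obstruction to invariant regions familiar from \cite{CCS77,Tem83}.
The repeated use of faster oscillations, whose quadratic effect moves the state, is in the spirit of \cite{Nas54}.

\subsection{Outline}
Section \ref{sec:global} contains the proof of Theorem \ref{thm:global}.
In Section \ref{sec:periodic} we construct the periodic equilibria and derive the modulation equations, and in Section \ref{sec:cascade} we construct the cascade.
We return to the full system in Section \ref{sec:shadow} and prove Theorems \ref{thm:main} and \ref{thm:onset}.
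Open problems are discussed in Section \ref{sec:discussion}.
The spectral calculation is given in Appendix \ref{app}.

\section{Global existence on the real line}\label{sec:global}

For $0<t\le1$ the kernel $\Gamma$ of the semigroup generated by $-P(-i\partial_x)$ satisfies
\begin{equation}\label{eq:kernel}
|\partial_x^j\Gamma(t,x)|\le C_j\,t^{-(j+1)/d}\exp(-|x|/t^{1/d}).
\end{equation}
The same bound with $d=2$ holds for $(1+ic_1)\partial_x^2$ and for $\sigma\partial_x^2$.
Writing the coupling term as $\partial_x(\partial_x|u|^2)$, a contraction argument for Duhamel's formula gives a unique local solution in $L^\infty(0,t_0;\cX)$.
It is smooth for $t>0$ and can be continued as long as its $\cX$-norm is bounded.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Constants in this proof depend on $t_0$ and on the norm of the data.
Put $g=|u|^2$, and let $Y$ solve $Y_t=\sigma(Y_{xx}+\gamma g)$ with $Y(0)=0$.
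Then $v=e^{\sigma t\partial_x^2}v(0)+Y_{xx}$.
With the weight $\chi(x)=\operatorname{sech}(x-y)$, $y\in\R$, integration by parts gives
\begin{align*}
\frac12\frac{d}{dt}\int\chi|u|^2&\le C\int\chi|u|^2+\int\chi\,(gY_{xx}-g^2),\\
\frac1{2\sigma}\frac{d}{dt}\int\chi Y_x^2&=-\int(\chi Y_{xx}+\chi'Y_x)(Y_{xx}+\gamma g).
\end{align*}
If $\gamma=0$, then $Y=0$.
Otherwise we divide the second identity by $|\gamma|$ and add it to the first.
The resulting dissipation
\[
g^2+|\gamma|^{-1}Y_{xx}^2-(1-\operatorname{sgn}\gamma)\,gY_{xx}
\]
is positive definite in $(g,Y_{xx})$ because $\gamma>-1$.
Since $|\chi'|\le\chi$, Young's and Gronwall's inequalities yield
\[
\sup_{y\in\R}\int_0^{t_0}\!\!\int_y^{y+1}\big(|u|^4+v^2\big)\,dx\,dt\le C .
\]
Hence $u$ solves a linear equation with source $Wu$, where $W$ is bounded in $L^2$, uniformly locally in $x$.
By \eqref{eq:kernel} and the Cauchy-Schwarz inequality, the Duhamel integral over an interval of length $\tau\le1$ is at most $C\tau^{1/4}\sup|u|$.
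Iterating over intervals of a fixed small length bounds $u$.

Next, $\|\Gamma(t,\cdot+h)-\Gamma(t,\cdot)\|_{L^2}\le C|h|^{1/4}t^{-3/(4d)}$, and this is square integrable in $t$.
The same argument therefore bounds $u$ in $C^{1/4}(\R)$.
The estimate $\|\partial_x^2e^{\sigma t\partial_x^2}g\|_{L^\infty}\le Ct^{-7/8}\|g\|_{C^{1/4}}$ now bounds $v$, and a last application of \eqref{eq:kernel} bounds $\partial_xu$.
\end{proof}

\begin{lem}\label{lem:cont}
Let $\gamma>-1$. If a sequence of initial data is bounded in $\cX$ and converges locally uniformly, then the solutions converge locally uniformly on $(0,\infty)\times\R$ to the solution with the limiting data.
\end{lem}
\begin{proof}
By Theorem \ref{thm:global} and parabolic smoothing, the solutions are bounded in $L^\infty(0,t_0;\cX)$ and precompact in $C^1_{\rm loc}((0,\infty)\times\R)$.
Every limit satisfies Duhamel's formula with the limiting data, and so the claim follows from uniqueness.
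\end{proof}

\section{Spatially periodic equilibria and modulation equations}\label{sec:periodic}

From now on $\gamma>0$.
We absorb $\alpha$ into $v$ and write $v=\partial_xm$.
For $z=(u,m)$ this gives
\begin{equation}\label{eq:z}
\partial_tz=\cF(z):=\big(-P(-i\partial_x)u+u\,\partial_xm-u^3,\ \ \sigma\partial_x(\partial_xm+\gamma u^2)\big).
\end{equation}
Fix $b_2>b_1>P(0)$.
For $B\in[b_1,b_2]$, the equation $P(\xi)=B$ has exactly two real roots $\pm q_0(B)$, and $P'(q_0)>0$.
The mean of a $2\pi$-periodic function of $\theta$ is denoted by $\av{\cdot}$.

\subsection{The equilibria and their spectrum}

\begin{lem}\label{lem:eq}
There are $\rho_1>0$ and smooth functions $q(\rho,B)$ and $\tilde U(\theta;\rho,B)$, defined for $(\rho,B)\in[0,\rho_1]\times[b_1,b_2]$, with the following properties.
The function $\tilde U$ is even and $2\pi$-periodic, and $\av{\tilde U^2}=1$.
With $U=\sqrt\rho\,\tilde U$ and $w=B+\gamma\rho$ we have
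\[
P(-iq\partial_\theta)U=wU-(1+\gamma)U^3,\qquad
\tilde U=\sqrt2\cos\theta+\cO(\rho),\qquad P(q)=B-\tfrac{3+\gamma}2\rho+\cO(\rho^2).
\]
\end{lem}
\begin{proof}
We solve $P(-iq\partial_\theta)\tilde U=(B+\gamma\rho)\tilde U-(1+\gamma)\rho\tilde U^3$ and $\av{\tilde U^2}=1$ for $(\tilde U,q)$ near $(\sqrt2\cos\theta,q_0)$.
On even functions, $P(-iq_0\partial_\theta)-B$ has kernel and cokernel spanned by $\cos\theta$, and $P'(q_0)\ne0$.
Thus the implicit function theorem applies.
Testing with $\cos\theta$ gives the expansion of $P(q)$.
\end{proof}

We decrease $\rho_1$ finitely many times below.
Since $q_\rho<0$, we may use $V=(q,B)$ as coordinates on
\[
\cU=\{0<\rho<\rho_1,\ b_1<B<b_2\}.
\]
Subscripts $\rho$ and $B$ always denote derivatives in the coordinates $(\rho,B)$.
Define $M$ by $qM'=-\gamma(U^2-\rho)$ and $\av M=0$.
Then $z=(U(qx),Bx+M(qx))$ is an equilibrium of \eqref{eq:z} with $v=w-\gamma U^2$.
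In the variable $\theta=qx$, the linearisation about it is
\begin{gather*}
\cL(\tilde u,\tilde m)=\big(-H\tilde u+U\tilde w,\ \sigma q\,\partial_\theta\tilde w\big),\\
\tilde w=q\,\partial_\theta\tilde m+2\gamma U\tilde u,\qquad H=P(-iq\partial_\theta)-w+3(1+\gamma)U^2 .
\end{gather*}
For $|p|\le1/2$, let $\cL_p$ and $H_p$ be the Bloch operators obtained by replacing $\partial_\theta$ with $\partial_\theta+ip$.
They act on $2\pi$-periodic functions, and $\cL_p$ has domain $H^d\times H^2$.
We put $e_1=(U',M')$ and $e_2=(0,1)$, and we let $E$ be the matrix with these columns.
Finally, set
\begin{gather*}
\pi_1(f)=\av{U'f_1}+\frac{\av{(U^2-\rho)f_2}}{2\sigma q},\qquad \pi_2(f)=\av{f_2},\\
N=\pi_1(e_1)=\av{U'^2}-\frac{\gamma\av{(U^2-\rho)^2}}{2\sigma q^2}=\rho+\cO(\rho^2).
\end{gather*}

\begin{lem}\label{lem:spec}
If $\rho_1$ is small, then the following holds for all $V\in\cU$.
\begin{enumerate}
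\item[(i)] The operator $i\omega-\cL_p$ is invertible for all $(\omega,p)\in\R\times[-\frac12,\frac12]$ except $(0,0)$.
\item[(ii)] The kernel of $\cL_0$ is spanned by $e_1,e_2$. Its range is $\ker\pi_1\cap\ker\pi_2$, which is a complement of the kernel.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{app}.
Note that the lemma does not assert stability.

\subsection{Derivation of the modulation equations}

Let $\varphi=(\theta,\mu)$ be a smooth function of $(t,x)$ such that $V=\partial_x\varphi$ takes values in $\cU$.
For $\partial^\nu=\partial_x^i\partial_t^l$ we put $|\nu|=i+2l$, and we give $\partial^\nu\varphi$ the weight $|\nu|-1$.
An \emph{expression of weight $j$} is a polynomial in the $\partial^\nu\varphi$, $|\nu|\ge2$, whose monomials have total weight $j$.
Its coefficients are smooth functions of $(\theta,V)$, periodic in $\theta$.
Writing $U=\sum_kU_ke^{ik\theta}$, with real $U_k$, we define
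\[
I=\tfrac12\sum_{k\in\mathbb Z}kP'(kq)U_k^2=\iota\rho+\cO(\rho^2),\qquad \iota=\tfrac12P'(q_0)>0 .
\]
Both $I$ and $N$ are smooth in $(\rho,B)$ up to $\rho=0$.
Let $a(V)$ be the $2\times2$ matrix given by
\[
a(V)\,\partial_xV=\big(N^{-1}\partial_xI,\ \sigma\partial_xw\big).
\]

\begin{lem}\label{lem:wkb}
There are expressions $Z_j$ and $\cM_j$ of weight $j=1,\dots,5$, with $\cM_j$ independent of $\theta$, such that $z[\varphi]=(U,\mu+M)+\sum_jZ_j$ satisfies
\begin{equation}\label{eq:wkb}
\partial_tz[\varphi]-\cF(z[\varphi])=E\sum_{j=1}^5\cM_j+\cR .
\end{equation}
Here $U,M,E$ are evaluated at $(\theta,\partial_x\varphi)$, and $\cR$ is a finite sum of expressions of weight at least $6$.
Moreover, $\cM_1=\partial_t\varphi-a(\partial_x\varphi)\partial_x^2\varphi$.
\end{lem}
\begin{proof}
On expressions, $\partial_x$ acts as $q\partial_\theta$ plus a slow derivative $D$, which raises the weight by one.
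Likewise, $\partial_t$ acts as $\theta_t\partial_\theta$ plus a derivative which raises the weight by two.
The part of weight $0$ of the left hand side of \eqref{eq:wkb} vanishes.
The part of weight $j\ge1$ is $-\cL_0Z_j$ plus an expression determined by $Z_1,\dots,Z_{j-1}$.
By Lemma \ref{lem:spec}(ii), we can choose $Z_j$ so that the sum has the form $E\cM_j$.

For $j=1$ the given expression is
\[
E\,\partial_t\varphi-(G,\ \sigma Dw)-(U\,DM,\ \sigma q\,\partial_\theta DM),\qquad
G=i\sum_ke^{ik\theta}\Big(P'(kq)DU_k+\tfrac k2P''(kq)U_k\,Dq\Big).
\]
The last pair lies in the range of $\cL_0$, since $\av{DM}=0$.
Furthermore, $\av{U'G}=DI$.
Applying $\pi_1$ and $\pi_2$, and using $\pi_1(e_2)=\pi_2(e_1)=0$, gives $\cM_1$.
\end{proof}

The modulation equations are therefore $\Phi_T=a(\Phi_X)\Phi_{XX}$.
They reduce to \eqref{eq:heur} to leading order.
The sign of $\gamma$ enters the cascade through the next lemma.

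\begin{lem}\label{lem:a}
If $\rho_1$ is small, then $a(V)$ has eigenvalues $d_+>0>-d_-$ for all $V\in\cU$.
In the coordinates $(q,B)$, an eigenvector for $-d_-$ is $r_-=(1,k)$ with $k=\cO(\rho)$.
The left eigenvector $\ell_+=(-k,1)$ for $d_+$ satisfies
\[
c:=\ell_+\cdot(a'(V)r_-)\,r_->0 .
\]
\end{lem}
\begin{proof}
We have $\det a=\sigma(I_\rho-\gamma I_B)/(Nq_\rho)<0$, which proves the first claim.
A tangent vector $(\dot\rho,\dot B)$ with $\dot\rho=1$ is an eigenvector with eigenvalue $1/\tau$ if
\[
\dot B=\frac{\sigma\gamma\tau}{1-\sigma\tau},\qquad \tau(I_\rho+I_B\dot B)=N(q_\rho+q_B\dot B).
\]
At $\rho=0$ the second equation reads $\tau\iota=0$.
The implicit function theorem gives a solution $\tau=\rho q_\rho/\iota+\cO(\rho^2)<0$, which is smooth up to $\rho=0$.
Hence
\[
k=\frac{\dot B}{q_\rho+q_B\dot B}=\frac{\sigma\gamma}{\iota}\rho+\cO(\rho^2)
\]
is smooth up to $\rho=0$ as well.
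Along $r_-$, the quantities $\rho$ and $B$ change at the rates $1/q_\rho+\cO(\rho)$ and $\cO(\rho)$.
The derivative of $k$ along $r_-$ is thus $k'=\sigma\gamma/(\iota q_\rho)+\cO(\rho)<0$.
Differentiating $ar_-=-d_-r_-$ along $r_-$ and applying $\ell_+$ yields $c=-(d_++d_-)k'>0$.
\end{proof}

\section{Amplification in the modulation equations}\label{sec:cascade}

\subsection{Function spaces and admissible solutions}

We work on the whole $(T,X)$-plane and allow a forcing which acts only in the future.
Let $\cY^s$ be the completion of $C_c^\infty(\R^2;\R^2)$ in the norm $\|\Psi_T\|_{H^s}+\|\Psi_{XX}\|_{H^s}$, and put $\cY^\infty=\bigcap_s\cY^s$.
The elements of these spaces are functions modulo constants.
From $\frac d{dT}\|\Psi_X\|_{L^2}^2=-2\int\Psi_T\cdot\Psi_{XX}\,dX$ and the one-dimensional Gagliardo-Nirenberg inequality we get
\begin{equation}\label{eq:sob}
\sup_T\|\Psi_X(T,\cdot)\|_{L^2(\R)}+\|\Psi_X\|_{L^6(\R^2)}\le C\|\Psi\|_{\cY^0}.
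\end{equation}
For $\Psi\in\cY^2$ we also have $\nabla\Psi_X\in H^1$, and hence $\Psi_X\in C_0(\R^2)$.
Given $V_\infty\in\cU$, the map
\[
\cM(\Phi)=\Phi_T-a(V)\Phi_{XX},\qquad V=V_\infty+\Phi_X,
\]
is therefore smooth from the open subset of $\cY^2$ on which $V$ takes values in $\cU$ to $H^2$.
Its derivative is
\[
L_V\Psi=\Psi_T-a(V)\Psi_{XX}-(a'(V)\Psi_X)V_X .
\]
By \eqref{eq:sob}, $L_V$ is bounded from $\cY^0$ to $L^2$ whenever $V_X\in L^3$.
If $V$ is constant, then $L_V:\cY^s\to H^s$ is an isomorphism for every $s$.
Indeed, after diagonalisation its symbols are $i\Omega+d_+K^2$ and $i\Omega-d_-K^2$, and both have modulus comparable to $|\Omega|+K^2$.

\begin{defi}
We call $V=V_\infty+\Phi_X$ with $\Phi\in\cY^\infty$ an \emph{admissible solution emanating from} $V_\infty$ if
\begin{itemize}
\item $V$ takes values in $\cU$,
\item $\cM(\Phi)$ vanishes for $T<T_1$, for some $T_1>0$, and
\item $L_V:\cY^0\to L^2$ is an isomorphism.
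\end{itemize}
In this case the state $V(0,0)$ is called \emph{attainable from} $V_\infty$.
\end{defi}

An admissible solution has relatively compact range in $\cU$ and tends to $V_\infty$ uniformly as $T\to-\infty$.

\begin{lem}\label{lem:reg}
(i) Let $V$ have relatively compact range in $\cU$. Assume that all derivatives of $V$ are bounded, that all derivatives of $V_X$, including $V_X$ itself, are in $L^3$, and that $L_V:\cY^0\to L^2$ is an isomorphism. Then
\[
\|\partial^\nu L_V^{-1}f\|_{\cY^0}\le C_\nu\sum_{\nu'\le\nu}\|\partial^{\nu'}f\|_{L^2},
\]
where $\nu'\le\nu$ is meant componentwise, and $C_\nu$ depends only on these bounds and on $\|L_V^{-1}\|$.

(ii) If $\Phi\in\cY^2$, $\cM(\Phi)\in H^\infty$, and $L_V:\cY^2\to H^2$ is an isomorphism, then $\Phi\in\cY^\infty$.
\end{lem}
\begin{proof}
For (i), we differentiate the equation, using difference quotients, and argue by induction.
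The commutators are bounded by the products $L^\infty\cdot L^2$ and $L^3\cdot L^6$.
For (ii) we use the parameter trick of Angenent \cite{Ang90}.
The map $\cM$ is a smooth local diffeomorphism near $\Phi$ and commutes with translations.
The translates of $\cM(\Phi)$ depend smoothly on the shift in $H^2$.
Hence the translates of $\Phi$ depend smoothly on the shift in $\cY^2$.
\end{proof}

\subsection{Construction of the cascade}

We first show that an admissible solution can be inserted into another one at a small scale.

\begin{lem}\label{lem:glue}
If $V_*$ is attainable from $V_\infty$ and $V_{**}$ is attainable from $V_*$, then $V_{**}$ is a limit of states attainable from $V_\infty$.
\end{lem}
\begin{proof}
Let $V=V_\infty+\Phi_X$ and $V_*+W$, $W=\zeta_X$, be the two admissible solutions, with forcing terms $g$ and $g_*$.
For $0<\eta\le1$ put
\[
\Phi^\eta(T,X)=\eta^{-1}\Phi(\eta^2T,\eta X),\qquad V^\eta=V_\infty+\Phi^\eta_X,\qquad g^\eta=\cM(\Phi^\eta).
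\]
The norms of $L_{V^\eta}^{-1}:L^2\to\cY^0$ and of $V^\eta_X$ in $L^3$ do not depend on $\eta$.
As $\eta\to0$, we have $V^\eta\to V_*$ locally uniformly.
All derivatives of $V^\eta$ tend to zero uniformly, and those of $V_X^\eta$ stay bounded in $L^3$.
Since $W$ vanishes at infinity, $V^\eta+W$ stays in a fixed compact subset of $\cU$ for small $\eta$.

\emph{The residual.} We have
\[
\cM(\Phi^\eta+\zeta)-g^\eta-g_*=-\big[a(V^\eta+W)-a(V^\eta)\big]V^\eta_X-\big[a(V^\eta+W)-a(V_*+W)\big]W_X .
\]
Both terms tend to zero in $H^2$.
In the first, the bracket and its derivatives up to order two are dominated by a fixed $L^6$-function, while $V_X^\eta$ is bounded in $W^{2,3}$ and tends to zero in $W^{2,\infty}$.
In the second, the bracket is bounded in $W^{2,\infty}$ and tends to zero in $C^2_{\rm loc}$, while $W_X\in H^2$.

\emph{The linearisation.} Put $Q_\eta=L_{V^\eta+W}-L_{V^\eta}$ and $Q=L_{V_*+W}-L_{V_*}$.
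The coefficient of $\partial_X^2$ in $Q_\eta-Q$ tends to zero uniformly, and the coefficient of $\partial_X$ tends to zero in $L^3$.
Thus $Q_\eta\to Q$ in norm as operators from $\cY^0$ to $L^2$.
We claim that
\begin{equation}\label{eq:claim}
\|QL_{V^\eta}^{-1}-QL_{V_*}^{-1}\|_{L^2\to L^2}\to0 .
\end{equation}
Let $f_\eta$ be bounded in $L^2$, and set $\Psi_\eta=L_{V^\eta}^{-1}f_\eta$ and $\Xi_\eta=\Psi_\eta-L_{V_*}^{-1}f_\eta$.
Then $L_{V_*}\Xi_\eta=(L_{V_*}-L_{V^\eta})\Psi_\eta$ is bounded in $L^2$ and tends to zero in $L^2_{\rm loc}$.
Hence $\Xi_\eta\rightharpoonup0$ in $\cY^0$.
After normalising the additive constants, compactness gives $\Xi_\eta\to0$ and $\partial_X\Xi_\eta\to0$ in $L^2_{\rm loc}$.
For every $\chi\in C_c^\infty(\R^2)$ it follows that $L_{V_*}(\chi\Xi_\eta)\to0$ in $L^2$, so that $\chi\Xi_\eta\to0$ in $\cY^0$.
The two coefficients of $Q$ belong to $C_0$ and $L^3$, respectively.
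Therefore $Q\Xi_\eta\to0$ in $L^2$, which proves \eqref{eq:claim}.

We conclude that $L_{V^\eta+W}L_{V^\eta}^{-1}=1+Q_\eta L_{V^\eta}^{-1}$ converges in norm to the invertible operator $L_{V_*+W}L_{V_*}^{-1}$.
So $L_{V^\eta+W}$ has a uniformly bounded inverse from $L^2$ to $\cY^0$.
By Lemma \ref{lem:reg}(i), the same is true from $H^2$ to $\cY^2$.

\emph{The correction.} The map $\Psi\mapsto\cM(\Phi^\eta+\zeta+\Psi)$ has a uniformly bounded second derivative on a fixed small ball in $\cY^2$.
This uses only that $V^\eta+W$ is bounded in $W^{2,\infty}$ and that its $X$-derivative is bounded in $W^{2,3}\cap W^{2,\infty}$.
The contraction mapping theorem gives $\Psi^\eta\to0$ in $\cY^2$ with
\[
\cM(\Phi^\eta+\zeta+\Psi^\eta)=g^\eta+g_* .
\]
For small $\eta$, the linearisation at this solution is an isomorphism on both $\cY^0$ and $\cY^2$.
By Lemma \ref{lem:reg}(ii) the solution is admissible, and its value at the origin tends to $V_*+W(0,0)=V_{**}$.
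\end{proof}

\begin{prop}\label{prop:cascade}
Let $V_\infty\in\cU$ have coordinates $(\rho,B)=(\rho_0,b)$, and let $\cA$ be the closure in $\cU$ of the set of states attainable from $V_\infty$.
Then $\cA$ contains states $(\rho_0,B)$ with $B$ arbitrarily close to $b_2$.
\end{prop}
\begin{proof}
We have $V_\infty\in\cA$.
If the claim is false, then $\cA$ contains a state $V_*$ on the curve $\{\rho=\rho_0\}$ with maximal $B$.

For $V'$ near $V_*$ and $g$ small in $H^2$, the implicit function theorem gives a small solution $\zeta(V',g)\in\cY^2$ of
\[
\zeta_T-a(V'+\zeta_X)\zeta_{XX}=g,
\]
which depends smoothly on $(V',g)$.
If $g\in H^\infty$ is supported in $\{T\ge1\}$, then this solution is admissible by Lemma \ref{lem:reg}(ii).
We apply Lemma \ref{lem:glue} to attainable states $V'$ and let $V'\to V_*$.
This shows that
\begin{equation}\label{eq:step}
V_*+\partial_X\zeta(V_*,g)(0,0)\in\cA
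\end{equation}
for all such $g$.

We now choose $g$.
In what follows, $d_\pm,r_-,\ell_+$ and $c$ are evaluated at $V_*$.
Let $\phi$ be a smooth even probability density supported close to $0$, and put
\[
y_j(T,X)=\int e^{i\xi X+d_-\xi^2T}\hat y_j(\xi)\,d\xi,\qquad
\hat y_1=\frac{\phi(\xi-1)-\phi(\xi+1)}{2i},\qquad \hat y_2=\frac{\phi(\xi-1)+\phi(\xi+1)}2 .
\]
These are real solutions of $y_T=-d_-y_{XX}$, with $y_1(0,0)=0$ and $y_2(0,0)=1$.
Let $\chi(T)$ be smooth, equal to $1$ for $T\le1$ and equal to $0$ for $T\ge2$.
Since $\hat y_j$ vanishes near $0$, the functions $\zeta_j=\chi\,(\partial_X^{-1}y_j)\,r_-$ are Schwartz functions.
The forcing terms $g_j=L_{V_*}\zeta_j$ are supported in $\{1\le T\le2\}$.

For $g=\beta g_1+\beta'g_2$, the state in \eqref{eq:step} is a smooth function of $(\beta,\beta')$ of the form
\begin{equation}\label{eq:taylor}
V_*+\beta'r_-+\beta^2\,\partial_X\hat\zeta(0,0)+\cO(\beta'^2+|\beta\beta'|+|\beta|^3),
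\end{equation}
where $L_{V_*}\hat\zeta=\frac12(a'(V_*)r_-)r_-\,\partial_X(\chi y_1)^2$.
The function $\ell_+\cdot\partial_X\hat\zeta$ solves a \emph{forward} heat equation with diffusion constant $d_+$ and source $\frac c2\partial_X^2(\chi y_1)^2$.
Its value at the origin depends only on the source for $T\le0$, and equals
\[
-\frac c2\iint\frac{(\xi+\xi')^2\,\hat y_1(\xi)\hat y_1(\xi')}{d_+(\xi+\xi')^2+d_-(\xi^2+\xi'^2)}\,d\xi\,d\xi' .
\]
As the support of $\phi$ shrinks, this tends to $c/(4d_++2d_-)$, which is positive by Lemma \ref{lem:a}.
We fix $\phi$ so that the value is positive.

The curve $\{\rho=\rho_0\}$ has the tangent vector $(q_B,1)$, and $\ell_+\cdot(q_B,1)=1+\cO(\rho)>0$.
In particular, the curve is transversal to $r_-$.
By the implicit function theorem, there is $\beta'=\cO(\beta^2)$ for which \eqref{eq:taylor} lies on the curve.
Since $\ell_+\cdot r_-=0$, the displacement from $V_*$ has a positive $\ell_+$-component for small $\beta\neq0$.
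The new state therefore has a larger value of $B$, which contradicts the choice of $V_*$.
\end{proof}

\section{Shadowing and proof of the main results}\label{sec:shadow}

\begin{theorem}\label{thm:shadow}
Let $V$ be an admissible solution and let $T_-<0$.
For all small $\eps>0$ there are times $t_0\in(T_-/\eps^2,T_-/\eps^2+1)$ and $t_1\in(-1,0)$, a function $\theta(t,x)$, and a solution $(u,v)\in L^\infty(t_0,t_1;\cX)$ of \eqref{eq:sys} with $\alpha=0$, such that
\[
\big\|(u,v)(t)-(U,\,w-\gamma U^2)\big\|_{\cX}\le C\eps\qquad\text{for }t=t_0\text{ and }t=t_1 .
\]
Here $U$ and $w$ are evaluated at $\big(\theta(t,x),V(\eps^2t,\eps x)\big)$.
At both times, $u$, $\partial_xu$ and $v$ are continuous.
\end{theorem}

We write $(T,X)=(\eps^2t,\eps x)$ and $\Sigma=(T_-/\eps^2,0)\times\R$.
Up to the end of the proof, $\|\cdot\|$ is the $L^2$-norm with respect to $dt\,dx$.
The space $\cZ$ consists of all $\tilde z=(\tilde u,\tilde m)$ with $\partial_t\tilde z\in L^2$ and $\tilde z\in L^2_t(H^d_x\times H^2_x)$.
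Constants may depend on $V$ and $T_-$, but not on $\eps$.

\subsection{The approximate solution}

Let $V=V_\infty+\Phi_X$ and $g=\cM(\Phi)$.
We look for $\Phi^\eps=V_\infty X+\Phi+\eps\Phi_1+\dots+\eps^4\Phi_4$ with
\[
\sum_{j=1}^5\eps^{j-1}\cM_j(\Phi^\eps)=g+\cO(\eps^5)\qquad\text{in every }H^s(\R^2).
\]
At order $\eps^j$ this is an equation $L_V\Phi_j=f_j$, where $f_j$ is determined by the previous terms.
Each summand of $f_j$ has a factor in $H^\infty$, and its other factors are bounded with all derivatives.
Hence Lemma \ref{lem:reg}(i) gives $\Phi_j\in\cY^\infty$.

Put $\varphi=(\theta,\mu)=\eps^{-1}\Phi^\eps(\eps^2t,\eps x)$ and $z^\eps=z[\varphi]$.
An expression of weight $j$ is $\cO(\eps^j)$ when evaluated at $\varphi$.
Since $g=0$ on $\Sigma$, the right hand side of \eqref{eq:wkb} and its explicit $\theta$-derivative are uniformly $\cO(\eps^6)$ there.
The change of variables from $(T,X)$ to $(t,x)$ multiplies $L^2$-norms by $\eps^{-3/2}$, so that
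\begin{equation}\label{eq:res}
\|\partial_tz^\eps-\cF(z^\eps)\|_{L^2(\Sigma)}\le C\eps^{9/2}.
\end{equation}

\subsection{A right inverse of the linearisation}

We start with frozen parameters.
In the next lemma, $\cL$ is regarded as an operator in $x=\theta/q$ on the real line.

\begin{lem}\label{lem:frozen}
Let $V'$ vary in a compact subset of $\cU$, and let $\kappa>0$ be small.
Every $F\in L^2(\R^2)$ has a decomposition, linear in $F$,
\[
F=(\partial_t-\cL)\tilde z+E(qx;V')f,\qquad \|\tilde z\|_{\cZ}\le C_\kappa\|F\|,\qquad\|f\|\le C\|F\|,
\]
such that the Fourier transform of $f$ is supported in a ball of radius $C\kappa$ about the origin.
The constant $C$ does not depend on $\kappa$.
\end{lem}
\begin{proof}
We apply the Fourier transform in $t$ and the Bloch transform in $x$.
For $|\omega|+|p|\ge\kappa$ we take $f=0$ and invert $i\omega-\cL_p$.
The inverse maps $L^2$ to $H^d\times H^2$ with a uniform bound, and its norm on $L^2$ is at most $C_\kappa/(1+|\omega|)$.
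For bounded $\omega$ this follows from Lemma \ref{lem:spec}(i) and compactness.
For large $\omega$ it holds because $\cL_p$ is a lower order perturbation of a diagonal self-adjoint operator.

By Lemma \ref{lem:spec}(ii), the map $(\tilde z,f)\mapsto(i\omega-\cL_p)\tilde z+Ef$, with $f\in\mathbb C^2$, is onto at $(\omega,p)=(0,0)$.
It therefore has a uniformly bounded, continuous right inverse near this point, which we use for $|\omega|+|p|<\kappa$.
Finally, we transform back and take real parts.
\end{proof}

\begin{prop}\label{prop:inverse}
For small $\eps$, the operator $L^\eps=\partial_t-\cF'(z^\eps):\cZ(\Sigma)\to L^2(\Sigma)$ has a linear right inverse $S$ with $\|S\|\le C\eps^{-2}$.
\end{prop}
\begin{proof}
We use two parameters $\kappa\ll1\ll\Lambda$.
Constants $C$ are independent of both, and constants $C_\kappa$ are independent of $\Lambda$.
Extend $F\in L^2(\Sigma)$ by zero.

\emph{Step 1: the non-critical modes.}
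We tile the $(t,x)$-plane by squares $Q_j$ of side $\Lambda$.
Let $\chi_j$ be a cut-off function which equals $1$ on $Q_j$, is supported in the doubled square, and has derivatives of size $\cO(1/\Lambda)$.
The derivatives $\partial^\nu\varphi$ with $|\nu|\ge2$ are $\cO(\eps)$.
On the doubled square, the coefficients of $L^\eps$ and the matrix $E=E(\theta;\partial_x\varphi)$ therefore differ by $\cO(\eps\Lambda^2)$ from those of a translate of one fixed equilibrium.

We apply Lemma \ref{lem:frozen}, for this translate, to the restriction of $F$ to $Q_j$ and obtain $(z^j,f^j)$.
Put $z^\flat=\sum_j\chi_jz^j$ and $f=\sum_j\chi_jf^j$.
The commutators with $\chi_j$ are $\cO(1/\Lambda)$, and the doubled squares have bounded overlap.
Hence
\begin{gather}
\|L^\eps z^\flat+Ef-F\|\le C_\kappa(\Lambda^{-1}+\eps\Lambda^2)\|F\|,\qquad \|z^\flat\|_{\cZ}\le C_\kappa\|F\|,\label{eq:fast}\\
\|f\|\le C\|F\|,\qquad \eps^{|\nu|}\|\partial_{T,X}^\nu f\|=\|\partial^\nu_{t,x}f\|\le C_\nu(\kappa+\Lambda^{-1})\|F\|\quad\text{for }\nu\neq0.\label{eq:fslow}
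\end{gather}

\emph{Step 2: the modulation problem.}
We regard $f$ as a function of $(T,X)$ and put $\Psi^0=L_V^{-1}f$.
This function need not be square integrable, and so we remove its lowest frequencies at $T=0$.
Let $h(X)$ be such that $h_X$ is the part of $\Psi^0_X(0,\cdot)$ with frequencies $|K|\le\kappa$, and such that $\Psi^0(0,\cdot)-h\in L^2(\R)$.
Set $\Psi=\Psi^0-h$.

By \eqref{eq:sob} and Bernstein's inequalities, $h_{XX}$ gains a factor $\kappa$ in $L^2$, and $h_X$ gains a factor $\kappa^{1/2}$ in $L^\infty$.
We use these facts, $V_X\in L^2$, and $\Psi(T)=\Psi(0)+\int_0^T\Psi^0_T$.
They give
\begin{equation}\label{eq:slow1}
\|L_V\Psi-f\|_{L^2(\Sigma)}\le C\kappa^{1/2}\|F\|,\qquad\|\Psi\|_{L^2(\Sigma)}\le C_\kappa\|F\| .
\end{equation}
By Lemma \ref{lem:reg}(i), derivatives of $\Psi$ of order $|\nu|\ge2$ are controlled by derivatives of $f$ of order at most $|\nu|-2$.
The derivative $\Psi_X$ is controlled by \eqref{eq:sob}.
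With \eqref{eq:fslow}, we obtain for every $j\ge2$
\begin{equation}\label{eq:slow2}
\eps^{j-1}\sum_{1\le|\nu|\le j+1}\|\partial^\nu_{T,X}\Psi\|_{L^2(\Sigma)}\le C_j(\eps+\kappa+\Lambda^{-1})\|F\| .
\end{equation}

\emph{Step 3: the critical modes.}
Put $\tilde\varphi=\eps^{-2}\Psi$ and $z^\sharp=\frac d{ds}z[\varphi+s\tilde\varphi]\big|_{s=0}$.
Then $\|z^\sharp\|_{\cZ(\Sigma)}\le C_\kappa\eps^{-2}\|F\|$.
Moreover, $L^\eps z^\sharp$ is the derivative of the right hand side of \eqref{eq:wkb} in the direction $\tilde\varphi$.
On $\Sigma$ it consists of the following terms.
\begin{itemize}
\item The explicit dependence on $\theta$ contributes $\cO(\eps^6)|\tilde\varphi|=\cO(\eps^4)|\Psi|$.
\item The remaining variation of $E\cM_1$ is $E\,L_V\Psi+\cO(\eps)(|\Psi_X|+|\Psi_{XX}|)$. Here we use $\partial_x\varphi=V+\cO(\eps)$ and $\cM_1(\varphi)=\cO(\eps^2)$.
\item An expression of weight $j\ge2$ depends on $\partial^\nu\varphi$ only for $|\nu|\le j+1$. Its derivative with respect to this variable is $\cO(\eps^{j+1-|\nu|})$, while $\partial^\nu_{t,x}\tilde\varphi=\eps^{|\nu|-2}\partial^\nu_{T,X}\Psi$. It therefore contributes $\cO(\eps^{j-1})\sum_{1\le|\nu|\le j+1}|\partial^\nu_{T,X}\Psi|$.
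\end{itemize}
Only finitely many weights occur.
Combining \eqref{eq:fast}, \eqref{eq:slow1} and \eqref{eq:slow2}, we find
\[
\|L^\eps(z^\flat+z^\sharp)-F\|_{L^2(\Sigma)}\le\big(C\kappa^{1/2}+C_\kappa(\Lambda^{-1}+\eps\Lambda^2)\big)\|F\| .
\]
We choose first $\kappa$, then $\Lambda$, and then $\eps$, so that the factor is at most $1/2$.
A Neumann series gives $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
Let $u^\eps$ be the first component of $z^\eps$.
The function $z=z^\eps+\tilde z$ solves \eqref{eq:z} on $\Sigma$ if
\[
L^\eps\tilde z=\mathcal N(\tilde z)-\big(\partial_tz^\eps-\cF(z^\eps)\big),\qquad
\mathcal N(\tilde z)=\big(\tilde u\,\partial_x\tilde m-3u^\eps\tilde u^2-\tilde u^3,\ \sigma\gamma\,\partial_x(\tilde u^2)\big).
\]
The space $\cZ(\Sigma)$ embeds into $L^\infty_tH^1_x$, uniformly in $\eps$.
Hence $\mathcal N:\cZ\to L^2$ has Lipschitz constant $\cO(r)$ on the ball of radius $r\le1$.
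By \eqref{eq:res} and Proposition \ref{prop:inverse}, the map $\tilde z\mapsto S\big(\mathcal N(\tilde z)-\partial_tz^\eps+\cF(z^\eps)\big)$ is a contraction on a ball of radius $C\eps^{5/2}$, with Lipschitz constant $\cO(\eps^{1/2})$.

For the fixed point, each time interval of length one contains a time with $\|\tilde z(t)\|_{H^2\times H^2}\le C\eps^{5/2}$.
We choose $t_0$ and $t_1$ in this way and put $v=\partial_xm$.
The stated estimate follows, since $z^\eps$ satisfies it by construction.
Finally, $u$ is bounded in $C^{1/2}(\R)$, uniformly in time.
As in Section \ref{sec:global}, Duhamel's formula then gives $(u,v)\in L^\infty(t_0,t_1;\cX)$.
\end{proof}

\subsection{Unbounded solutions}

We return to the original variable $v$ and the parameter $\alpha$.

\begin{prop}\label{prop:amplifier}
Let $\gamma>0$, $\alpha>P(0)$ and $\delta,n>0$.
There are smooth, compactly supported initial data of $\cX$-norm less than $\delta$ such that $v(t,0)>n$ for some $t>0$.
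For every sufficiently large $L$ there are also smooth $L$-periodic data with these properties.
\end{prop}
\begin{proof}
Take $b_1\in(P(0),\alpha)$ and $b_2=\alpha+n+2$.
On $\cU$ we have
\[
|U|+|qU'|\le C\sqrt\rho,\qquad |w-\gamma U^2-B|\le C\rho ,
\]
and we may assume $C\rho_1<1/2$.
Let $V_\infty$ have coordinates $(\rho_0,\alpha)$, with $\rho_0$ small in terms of $\delta$.
Proposition \ref{prop:cascade} provides an admissible solution emanating from $V_\infty$ with $B(0,0)>\alpha+n+1$.
Choose $T_-$ so negative that this solution is uniformly close to $V_\infty$ for $T\le T_-+1$.

We apply Theorem \ref{thm:shadow} with $\eps$ small and subtract $\alpha$ from $v$.
This gives a solution of \eqref{eq:sys} with $\|(u,v)(t_0)\|_{\cX}<\delta/2$ and $v(t_1,0)>n$.
By Lemma \ref{lem:cont}, the strict inequality survives a slow cut-off of the data, a mollification, and a periodic extension with large period.
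\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal G_n$ be the set of data in $\cX_0$ for which $v(t,x)>n$ for some $t>0$ and $x\in\R$.
It is open by Lemma \ref{lem:cont}.
To see that it is dense, let $\mathbf u\in\cX_0$, and let $\mathbf u_*$ be compactly supported data from Proposition \ref{prop:amplifier}.
As $y\to\infty$, the data $\mathbf u(\cdot+y)+\mathbf u_*$ converge locally uniformly to $\mathbf u_*$.
By Lemma \ref{lem:cont} and translation invariance, $\mathbf u+\mathbf u_*(\cdot-y)\in\mathcal G_n$ for large $y$.
This element has distance less than $\delta$ from $\mathbf u$.

By Baire's theorem, $\bigcap_{n\in\mathbb N}\mathcal G_n$ is a dense $G_\delta$-set.
For data in this set, $v$ is unbounded from above, and by Theorem \ref{thm:global} it is bounded on finite time intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onset}]
By Proposition \ref{prop:amplifier} in case (GL), system \eqref{eq:amp} has a real, smooth, spatially periodic solution with arbitrarily small initial data and $B(T_0,X_0)>n$ at some point.
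We give a short proof of the required approximation property; see \cite{HSZ11,SZ13} for results of this type.
Put
\[
u_a=2\eps A\cos x,\qquad v_a=\eps^2(B-2\gamma A^2\cos2x).
\]
Their residuals in \eqref{eq:sys} are $2(1+\gamma)\eps^3A^3\cos3x+\cO(\eps^4)$ and $-2\gamma\eps^4\partial_T(A^2)\cos2x$.

For $f=\sum_\xi f_\xi(t)e^{i\xi x}$, summed over a countable set, we use the norm
\[
\|f\|_\lambda=\sum_\xi\ \sup_{0\le t\le T_0/\eps^2}e^{-\lambda\eps^2t}|f_\xi(t)| ,
\]
with the supremum inside the sum as in \cite{CL95}.
Then $\|fg\|_\lambda\le\|f\|_0\|g\|_\lambda$ and $\|f\|_0\le e^{\lambda T_0}\|f\|_\lambda$.
The operator $\mathcal Sf=\int_0^t\partial_x^2e^{(t-s)\partial_x^2}f(s)\,ds$ has norm at most $1$.
For $\lambda>\alpha_0$, the Duhamel operator $\mathcal D$ of $\alpha-(1+\partial_x^2)^2$ has norm at most $\eps^{-2}/(\lambda-\alpha_0)$.

The Fourier coefficients of $A$ and $B$ decay rapidly.
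The wave numbers near $\pm3$ in the first equation, and near $\pm2$ in the second, are damped at a rate of order one.
Hence the errors $\tilde u=u-u_a$ and $\tilde v=v-v_a$ with zero initial data satisfy
\begin{align*}
\tilde v&=\gamma\,\mathcal S(2u_a\tilde u+\tilde u^2)+\cO(\eps^4),\\
\tilde u&=\mathcal D\big(v_a\tilde u+u_a\tilde v+\tilde u\tilde v-3u_a^2\tilde u-3u_a\tilde u^2-\tilde u^3\big)+\cO(\eps^2).
\end{align*}
After inserting the first equation into the second, the part which is linear in $\tilde u$ has norm at most $C/(\lambda-\alpha_0)$.
For large $\lambda$ and then small $\eps$, we obtain a contraction on a ball of radius $\cO(\eps^2)$.
Thus $\tilde u=\cO(\eps^2)$ and $\tilde v=\cO(\eps^3)$.
It remains to evaluate $v$ at time $T_0/\eps^2$, at the zero of $\cos 2x$ closest to $X_0/\eps$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with the questions which our results leave open.

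\paragraph{Small data at a fixed distance from onset.}
In case (SH) with $0<\alpha\le1$, we obtain unbounded solutions only from data close to $(0,v_*)$ with $v_*>1-\alpha$.
For small data, Theorem \ref{thm:onset} gives an amplification factor which diverges as $\eps\to0$, but it does not give unboundedness at fixed $\eps$.
The reason is that for $0<B<1$ the equation $P(\xi)=B$ has a second pair of real roots, so that Lemma \ref{lem:spec}(i) fails.

\paragraph{Negative coupling.}
For $-1<\gamma<0$ the constant $c$ in Lemma \ref{lem:a} is negative, and our cascade would lower $B$.
We do not know whether all solutions are bounded in this range.

\paragraph{Growth rates and invasion fronts.}
Our construction gives no growth rate, and it relies on a very precise choice of the data on long intervals.
Theorem \ref{thm:main} is a statement about Baire category and says nothing about random data or a fixed compactly supported perturbation.
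It is therefore compatible with the invasion scenario of \cite{Hil20}.
It shows, however, that a proof of this scenario for general initial data cannot start from an a priori bound in terms of their supremum norm.

\appendix
\section{Calculation of the spectrum}\label{app}

We prove Lemma \ref{lem:spec}.
The operators $\cL_p$ have compact resolvent, so it suffices to determine kernels.
Let $(i\omega-\cL_p)(\tilde u,\tilde m)=0$.
The second equation gives $\tilde w=2\gamma K(U\tilde u)$, where $K$ is the Fourier multiplier with symbol
\[
K_n=\frac{i\omega}{i\omega+\sigma q^2(n+p)^2},\qquad n\in\mathbb Z .
\]
For $(\omega,p)=(0,0)$, the function $\tilde w$ is constant and equals $2\gamma\av{U\tilde u}$, so the same formula holds with $K_0=1$.
We have $|K_n|\le1$ and $\operatorname{Re}K_0\in[0,1]$, and $K_n=\cO(|\omega|)$ for $n\ne0$.
The first equation becomes
\[
\mathcal T\tilde u=0,\qquad \mathcal T=i\omega+H_p-2\gamma\,UKU .
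\]
If $\tilde u=0$, then $\tilde w=0$, and $\tilde m$ vanishes unless $(\omega,p)=(0,0)$, in which case it is constant.

Up to a bounded term of size $\cO(\rho)$, the operator $\mathcal T$ is the multiplier $i\omega+P(q(n+p))-B$.
At $\rho=0$ this vanishes only for $\omega=0$ and $n+p=\pm1$.
Thus, for any $\delta_0>0$, $\mathcal T$ is invertible for $|\omega|+|p|\ge\delta_0$ if $\rho_1$ is small.

For $|\omega|+|p|<\delta_0$ we use the orthonormal functions
\[
\mathsf c=\sqrt2\cos\theta,\qquad \mathsf s=-U'/\av{U'^2}^{1/2}=\sqrt2\sin\theta+\cO(\rho).
\]
Let $\Pi$ be the projection onto their orthogonal complement.
On this complement, $\Pi\mathcal T\Pi$ has a uniformly bounded inverse.
We record three facts.
\begin{itemize}
\item $H_0\mathsf s=0$, and $\av{\mathsf c\,H_0\mathsf c}=3(1+\gamma)\rho+\cO(\rho^2)$ by Lemma \ref{lem:eq}.
\item On smooth functions, $H_p-H_0=p\,qP'(-iq\partial_\theta)+\cO(p^2)$, and the first term exchanges even and odd functions.
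\item $U\mathsf s$ has mean zero, so that $UKU\mathsf s=\cO(\rho|\omega|)$. Moreover, $\av{\mathsf c\,UKU\mathsf c}=\rho K_0+\cO(\rho^2+\rho|\omega|)$.
\end{itemize}
It follows that $\Pi\mathcal T\mathsf c=\cO(\rho+|p|)$ and $\Pi\mathcal T\mathsf s=\cO(|p|+\rho|\omega|)$, and the same holds for the adjoint.
Put $\varkappa=3(1+\gamma)-2\gamma K_0$ and $s_0=qP'(q)>0$.
The Schur complement of $\Pi\mathcal T\Pi$, in the basis $(\mathsf c,\mathsf s)$, is
\[
\begin{pmatrix}
i\omega+\varkappa\rho+\cO(\rho^2+p^2+\rho|\omega|)&-is_0p+\cO(\rho|p|+p^2+\rho|\omega|)\\[2pt]
is_0p+\cO(\rho|p|+p^2+\rho|\omega|)&i\omega+\cO(p^2+\rho|\omega|)
\end{pmatrix}.
\]
With $\mathcal E=\omega^2+p^2+\rho|\omega|$, its determinant equals
\[
i\omega(i\omega+\varkappa\rho)-s_0^2p^2+\cO\big((\rho+\delta_0)\mathcal E\big).
\]
Since $\operatorname{Re}\varkappa\ge3+\gamma$, the imaginary part of the main term has modulus at least $(3+\gamma)\rho|\omega|$.
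Its real part has modulus at least $\omega^2+s_0^2p^2-2\gamma\rho|\omega|$.
The modulus of the main term is therefore bounded below by a fixed multiple of $\mathcal E$.
Choosing $\delta_0$ and then $\rho_1$ small proves (i).

At $(\omega,p)=(0,0)$ the matrix has rank one, so the kernel of $\mathcal T$ is spanned by $U'$.
Hence the kernel of $\cL_0$ is spanned by $e_1$ and $e_2$.
Using $H_0U'=0$ and an integration by parts, we see that $\pi_1$ and $\pi_2$ vanish on the range of $\cL_0$.
The matrix $(\pi_i(e_j))=\operatorname{diag}(N,1)$ is invertible, and $\cL_0$ has index zero.
This proves (ii). \qed

\end{document}
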